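\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator{\free}{Free}
\newcommand{\VS}[1]{\mbox{$#1$-\textsc{VS}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the Hardness of Destroying Biconnected Subgraphs\\ via Vertex Splitting: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Splitting a vertex means replacing it by two nonadjacent vertices whose neighborhoods together make up its own.
  Firbas and Sorge proved that, for every biconnected graph~$F$, it is \NP-complete to decide whether a given number of splits can destroy all (induced) copies of~$F$.
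  We give a short proof of this theorem.
  Their iterative search for a suitable gadget is replaced by one explicit choice: the edge of $F$ whose shortest cycle is longest.
  The proof also recovers their results on families of well-connected forbidden graphs, under weaker assumptions.
  First, the problem is \NP-hard for every family of biconnected graphs of bounded diameter, and \NP-complete if the circumference is bounded.
  Second, it is \NP-hard for every family of triconnected graphs.
\end{abstract}

\section{Introduction}

A \emph{vertex split} replaces a vertex $v$ of a graph by two new vertices and hands each edge at $v$ to at least one of them.
The operation arises in the design of circuits~\cite{PRS}, in drawing graphs without crossings~\cite{NSTVWW}, and in clustering with overlapping clusters~\cite{FDHSSVW}.
In each case one wants to reach a class $\Pi$ of graphs with few splits.
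The corresponding decision problem is $\Pi$ \textsc{Vertex Splitting} (\VS{\Pi}), which asks for a graph $G$ and an integer $k$ whether at most $k$ splits turn $G$ into a member of~$\Pi$.

Firbas and Sorge~\cite{FS} began the systematic study of \VS{\Pi} for classes defined by a family $\F$ of forbidden subgraphs or forbidden induced subgraphs.
Their central theorem says that both versions are \NP-complete when $\F$ consists of a single biconnected graph.
They derive it from the same statement for families of biconnected graphs that satisfy three conditions:\footnote{We refer to the statements in the arXiv version of January 2024.}
the circumference is bounded, the diameter is bounded, and applying one or two nontrivial disjoint splits to a member never leaves a member as a subgraph.
They also obtain \NP-hardness for families of triconnected graphs of bounded diameter and for families of $4$-connected graphs.
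Later work treats other targets, among them claw-free graphs~\cite{AT} as well as chordal graphs and graphs without long induced paths~\cite{JRS}.
We are not aware of a second proof for the biconnected case.

The proof in~\cite{FS} reduces from \textsc{Vertex Cover} by replacing each edge with a forbidden graph.
Its difficulty is that splitting the vertices of a cover may leave forbidden subgraphs that stretch across several of these gadgets.
To exclude them, Firbas and Sorge consider all \emph{splitting configurations}, that is, all ways of choosing two attachment vertices and dividing their neighborhoods.
From a configuration that fails, they extract a separator of size two in a forbidden graph, and from the separator a configuration of greater \emph{width}.
This process must stop at a configuration that works.

We show that no such search is needed.
For a single forbidden graph $F$, the argument goes as follows.
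Pick an edge $ab$ of $F$ whose shortest cycle is as long as possible.
Given a graph $G$ of large girth, complete each edge of $G$ to a copy of $F$ in which that edge plays the role of~$ab$.
Split each vertex of a vertex cover so that the edges of $G$ go to one side and all other edges to the other.
Every cycle through an edge of $G$ is now longer than the shortest cycle through $ab$, so no edge of $G$ can be part of a copy of~$F$.
The remaining edges form copies of $F-ab$ arranged along a graph of large girth.
A copy of $F$, being biconnected, would have to lie in one of them, and they have too few edges.

Our results are the following; together they contain all four statements quoted above.
First, we prove \NP-hardness for every family of biconnected graphs of bounded diameter (Theorem~\ref{thm:diameter}).
The conditions on the circumference and on split members are thus unnecessary for hardness.
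We obtain \NP-completeness for a single biconnected graph (Theorem~\ref{thm:single}) and for families of bounded circumference (Theorem~\ref{thm:circumference}).
Second, the same construction gives \NP-hardness for every family of triconnected graphs, with no bound on the diameter (Theorem~\ref{thm:triconnected}).

Several ingredients come from earlier work.
The shape of the reduction and its backward direction are those of~\cite{FS}.
So is the use of a forbidden graph with the fewest edges in the triconnected case, and our choice of $ab$ can be seen as a one-step substitute for their increase of the width.
The hardness of \textsc{Vertex Cover} on subdivided graphs goes back to Poljak~\cite{Poljak}.
Gishboliner and Honest~\cite{GH} use a related reduction, with a different gadget and analysis, for edge deletion.
What we add is to attach the gadgets along an edge that is extremal in the above sense, and to split off precisely these edges.
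The hardness proofs rely only on textbook facts.
A theorem of Ding~\cite{Ding} is used once, for membership in \NP{} when $\F$ is infinite.

\subsection{Preliminaries}

\subparagraph{Graphs}
Graphs are finite, simple, and undirected.
The \emph{length} of a path or cycle is its number of edges, and $d_G(u,v)$ is the distance between $u$ and $v$ in $G$.
The \emph{diameter} of $G$ is the largest distance in $G$; its \emph{girth} and \emph{circumference} are the smallest and the largest length of a cycle.
Deleting the edge $uv$, but not its endpoints, yields $G-uv$.
A graph is \emph{biconnected} (\emph{triconnected}) if it has at least three (four) vertices and cannot be disconnected by deleting at most one vertex (two vertices).

We use two standard facts~\cite{Diestel}.
In a biconnected graph, any two edges, and hence any two vertices, lie on a common cycle.
In a graph with a spanning tree $T$, the edge set of each cycle is a symmetric difference of \emph{fundamental cycles}, the cycles formed by $T$ with one further edge.

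\subparagraph{Vertex Splitting}
To \emph{split} a vertex $v$, choose sets $V_1,V_2$ whose union is the neighborhood of $v$, delete $v$, and add two new vertices with neighborhoods $V_1$ and $V_2$.
The split is \emph{disjoint} if $V_1\cap V_2=\varnothing$ and \emph{nontrivial} if neither set is empty.
The new vertices may be split again later.

\subparagraph{Forbidden Subgraphs}
Families of forbidden graphs are always nonempty.
We write $\free_\subseteq(\F)$ for the class of graphs with no subgraph isomorphic to a member of $\F$, and $\free_\prec(\F)$ for the class of graphs with no such induced subgraph.
Thus $\free_\subseteq(\F)\subseteq\free_\prec(\F)$.

\section{Biconnected and Triconnected Forbidden (Induced) Subgraphs}

We fix the source problem in Section~\ref{sec:vc} and describe the construction in Section~\ref{sec:construction}.
We then apply it to biconnected graphs in Section~\ref{sec:biconnected} and to triconnected graphs in Section~\ref{sec:triconnected}.

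\subsection{Vertex Cover on Thin Graphs}
\label{sec:vc}

For an integer $r\ge1$, call a graph \emph{$r$-thin} if it has no cycle of length at most $r$ and each of its edges has an endpoint of degree two.

\medskip
\noindent\fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule}{%
\textsc{$r$-Thin Vertex Cover}\\[2pt]
\textbf{Input:} An $r$-thin graph $G$ and an integer $k$.\\
\textbf{Question:} Does $G$ have a vertex cover with at most $k$ vertices?}}

\begin{lemma}[Poljak~\cite{Poljak}]\label{lem:vc}
  \textsc{$r$-Thin Vertex Cover} is \NP-hard for every fixed $r\ge 1$.
\end{lemma}
\begin{proof}
  Replacing an edge $uv$ by a path $u,x,y,v$ raises the minimum size of a vertex cover by exactly one.
  Indeed, a cover of the old graph contains, say, $u$, and we can add~$y$.
  If a cover of the new graph contains both $x$ and $y$, we trade them for $u$.
  If it contains only one of them, say $y$, then it also contains $u$, and we drop~$y$.
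  Performing $r$ such replacements on each edge of an arbitrary graph makes it $r$-thin, which gives a reduction from \textsc{Vertex Cover}~\cite{Karp}.
\end{proof}

\subsection{The Construction and the Reduction}
\label{sec:construction}

The construction depends on a biconnected graph $H$ and an edge $ab$ of $H$, both to be chosen later.
It is illustrated in Figure~\ref{fig:construction}.

\begin{definition}\label{def:construction}
  Let $G$ be a graph.
  For each edge $e=uv$ of $G$, add a new copy $R_e$ of $H-ab$ and identify its vertices $a$ and $b$ with $u$ and $v$, in either order.
  The resulting graph is $G^*$.
  We call $R_e$ a \emph{gadget}, its copies of $a$ and $b$ its \emph{ends}, and its other vertices \emph{inner}.
  The edges of $G$ are the \emph{skeleton edges}.

  For $S\subseteq V(G)$, the graph $G_S$ arises from $G^*$ by splitting each $v\in S$ into a vertex that receives the skeleton edges at $v$, again called $v$, and a vertex $v'$ that receives all other edges at~$v$.
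  Thus $v'$ replaces $v$ as an end of its gadgets, and $G$ remains a subgraph of $G_S$.
\end{definition}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm},
                      gad/.style={line width=7pt,draw=gray!40}]
    \draw[gad] (0,0) to[bend left=70] (2,0);
    \draw[gad] (2,0) to[bend left=70] (4,0);
    \draw[thick] (0,0)--(4,0);
    \node at (1,1) {$R_{uv}$};
    \node at (3,1) {$R_{vw}$};
    \node[vtx] at (0,0) {$u$};
    \node[vtx] at (2,0) {$v$};
    \node[vtx] at (4,0) {$w$};
    \begin{scope}[xshift=6.5cm]
      \draw[gad] (0,0) to[bend left=30] (2,1.2);
      \draw[gad] (2,1.2) to[bend left=30] (4,0);
      \draw[thick] (0,0)--(4,0);
      \node at (0.3,1.2) {$R_{uv}$};
      \node at (3.7,1.2) {$R_{vw}$};
      \node[vtx] at (0,0) {$u$};
      \node[vtx] at (2,0) {$v$};
      \node[vtx] at (2,1.2) {$v'$};
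      \node[vtx] at (4,0) {$w$};
    \end{scope}
  \end{tikzpicture}
  \caption{The graphs $G^*$ (left) and $G_{\{v\}}$ (right) for the path $G$ on $u,v,w$. Each gray band is a copy of $H-ab$.}
  \label{fig:construction}
\end{figure}

Two properties hold in $G^*$ and in every $G_S$.
Each edge of a gadget has an inner endpoint, and all edges at an inner vertex belong to its gadget.
In particular, the gadgets are edge-disjoint, and $V(R_e)$ induces a copy of $H$ in $G^*$.

\begin{lemma}\label{lem:reduction}
  Let $H\in\F$ and $r\ge1$.
  Suppose that $G_S\in\free_\subseteq(\F)$ whenever $G$ is $r$-thin and $S$ is a vertex cover of $G$.
  Then \VS{\free_\subseteq(\F)} and \VS{\free_\prec(\F)} are \NP-hard.
\end{lemma}
\begin{proof}
  For both problems, we map an instance $(G,k)$ of \textsc{$r$-Thin Vertex Cover} to $(G^*,k)$.
  This takes polynomial time because $H$ is fixed.

  $(\Rightarrow)\colon$
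  If $S$ is a vertex cover with $|S|\le k$, then $|S|$ splits turn $G^*$ into $G_S$, which belongs to both classes.

  $(\Leftarrow)\colon$
  Suppose that at most $k$ splits turn $G^*$ into a graph in either class.
  Let $X$ be the set of vertices of $G^*$ that get split, so $|X|\le k$.
  The set $X$ meets every $V(R_e)$, as otherwise $V(R_e)$ would still induce a copy of $H$.
  For each $e$, replace the inner vertices of $R_e$ that lie in $X$ by an endpoint of $e$.
  The result is a vertex cover of $G$ with at most $k$ vertices.
\end{proof}

\subsection{Biconnected Forbidden Graphs}
\label{sec:biconnected}

Put $\ell=d_{H-ab}(a,b)$, so that a shortest cycle through $ab$ in $H$ has length $\ell+1$.
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:cycles}
  Let $S$ be a vertex cover of an $r$-thin graph $G$.
  Let $C$ be a cycle of length at most $r$ in $G_S$ that is not contained in a gadget.
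  Then $C$ contains a skeleton edge and has length at least $\ell+2$.
\end{lemma}
\begin{proof}
  The cycle $C$ can enter and leave a gadget only at its two ends.
  Hence, if $C$ uses an edge of $R_e$, then its edges in $R_e$ form a single path from one end to the other.

  Suppose that $C$ has no skeleton edge.
  Then $C$ is a concatenation of such paths in distinct gadgets $R_{e_1},\dots,R_{e_t}$, where $t\le r$.
  The edges $e_1,\dots,e_t$ form a closed trail in $G$, so $G$ has a cycle of length at most $r$, a contradiction.

  Thus $C$ has a skeleton edge.
  This edge has an endpoint in $S$, at which there are only skeleton edges, so $C$ has at least two of them.
  Since $C$ is too short to be a cycle of $G$, it also crosses some gadget from end to end, which takes at least $\ell$ further edges.
\end{proof}

We combine this with the fact that a forbidden graph is held together by short cycles.
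For a finite family this is immediate, since any two edges lie on a common cycle.
For infinite families we use a standard argument on breadth-first search trees.

\begin{lemma}\label{lem:bfs}
  Let $F$ be a biconnected graph of diameter at most $d$, and let $\varnothing\ne A\subsetneq E(F)$.
  Then some cycle of length at most $2d+1$ in $F$ has an edge in $A$ and an edge outside $A$.
\end{lemma}
\begin{proof}
  The fundamental cycles of a breadth-first search tree have length at most $2d+1$.
  Suppose that each of them lies inside $A$ or avoids $A$.
  Take any cycle $C$ with an edge in $A$ and an edge outside $A$, and write it as a symmetric difference of fundamental cycles.
  Then $E(C)\cap A$ is the symmetric difference of those among them that lie inside $A$, so every vertex has even degree in it.
  This is impossible for a nonempty proper subset of the edges of a cycle.
\end{proof}

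\begin{theorem}\label{thm:diameter}
  For every family $\F$ of biconnected graphs of bounded diameter, \VS{\free_\subseteq(\F)} and \VS{\free_\prec(\F)} are \NP-hard.
\end{theorem}
\begin{proof}
  Let $d$ bound the diameters and put $r=2d+1$.
  Call a member of $\F$ \emph{minimal} if none of its proper subgraphs is isomorphic to a member of $\F$.
  Every member contains a minimal one as a subgraph.
  By Lemma~\ref{lem:bfs}, applied to a single edge, each edge of each member lies on a cycle of length at most $r$.
  Among all minimal members $H$ and all edges $ab$ of $H$, we can therefore choose a pair that maximizes $\ell=d_{H-ab}(a,b)$, and we have $\ell+1\le r$.

  We verify the assumption of Lemma~\ref{lem:reduction}.
  Let $S$ be a vertex cover of an $r$-thin graph $G$, and suppose that $G_S\notin\free_\subseteq(\F)$.
  Then $G_S$ has a subgraph $F$ isomorphic to a minimal member.

  By the choice of $ab$, each edge of $F$ lies on a cycle of length at most $\ell+1$.
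  By Lemma~\ref{lem:cycles}, such a cycle is contained in a gadget.
  Hence $F$ has no skeleton edge.

  Let $R_e$ be a gadget that contains an edge of $F$, and put $A=E(F)\cap E(R_e)$.
  If $A\neq E(F)$, then Lemma~\ref{lem:bfs} gives a cycle of length at most $r$ in $F$ that is not contained in a gadget.
  This cycle has no skeleton edge, contrary to Lemma~\ref{lem:cycles}.
  So $F$ is a subgraph of $R_e$, a copy of $H-ab$, which contradicts the minimality of $H$.
\end{proof}

The theorem of Firbas and Sorge on a single forbidden graph is a special case.

\begin{theorem}\label{thm:single}
  If $\F$ consists of one biconnected graph, or of finitely many, then \VS{\free_\subseteq(\F)} and \VS{\free_\prec(\F)} are \NP-complete.
\end{theorem}
\begin{proof}
  Hardness follows from Theorem~\ref{thm:diameter}.
  For membership in \NP, consider an instance with $m$ edges.
  At most $2m$ splits make all degrees at most one, so the instance is positive if $k\ge 2m$.
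  Otherwise we guess the splits and test for each member of $\F$ by brute force.
\end{proof}

For their theorem on families, only membership in \NP{} remains to be shown.
We use the following result of Ding~\cite{Ding}: for every $p$, the graphs that contain no path of length $p$ are well-quasi-ordered by the induced subgraph relation.
In particular, a set of such graphs is finite if none of them is isomorphic to an induced subgraph of another.

\begin{theorem}\label{thm:circumference}
  For every family $\F$ of biconnected graphs of bounded circumference, \VS{\free_\subseteq(\F)} and \VS{\free_\prec(\F)} are \NP-complete.
\end{theorem}
\begin{proof}
  Let $c$ bound the circumferences, and let $P$ be a path in a member of $\F$.
  The endpoints of $P$ lie on a common cycle $C$, whose vertices cut $P$ into fewer than $c$ segments.
  Each segment is an edge of $C$ or forms a cycle with an arc of $C$, so its length is less than $c$.
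  Hence $P$ has length less than $c^2$.
  By Ding's theorem, $\F$ has, up to isomorphism, only finitely many members that are minimal under the induced subgraph relation.
  These define the same two classes as $\F$, so Theorem~\ref{thm:single} applies.
\end{proof}

\subsection{Triconnected Forbidden Graphs}
\label{sec:triconnected}

For triconnected graphs, any edge can serve as $ab$, and the lengths of cycles play no role.

\begin{theorem}\label{thm:triconnected}
  For every family $\F$ of triconnected graphs, \VS{\free_\subseteq(\F)} and \VS{\free_\prec(\F)} are \NP-hard.
\end{theorem}
\begin{proof}
  Let $H$ be a member of $\F$ with the fewest edges, and let $ab$ be any edge of $H$.
  We apply Lemma~\ref{lem:reduction} with $r=1$.
  Let $S$ be a vertex cover of a $1$-thin graph $G$, and suppose that $G_S$ has a subgraph $F$ isomorphic to a member of $\F$.

  Assume first that $F$ contains an inner vertex of a gadget $R_e$.
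  Deleting the two ends of $R_e$ leaves $F$ connected, so $V(F)\subseteq V(R_e)$.
  As $S$ covers $e$, one of these ends is a vertex $v'$ with $v\in S$, and all neighbors of $v'$ are inner.
  The ends are therefore nonadjacent, and $F$ is a subgraph of $R_e$.
  But $R_e$ has fewer edges than $H$, a contradiction.

  So $F$ has no inner vertex, and all its edges are skeleton edges.
  Each of them has an endpoint of degree two in $G$, whereas all degrees in $F$ are at least three.
\end{proof}

\section{Conclusion}

One gadget and one way of splitting suffice for all the hardness results of~\cite{FS} that rest on the connectivity of the forbidden graphs.
The splits that produce $G_S$ are disjoint and affect each vertex at most once, so the hardness persists under either restriction.
The bound on the diameter in Theorem~\ref{thm:diameter} cannot simply be dropped unless $\textsf{P}=\NP$: forbidding all cycles defines the forests, for which the problem is solvable in polynomial time (see~\cite{FS}).
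Forbidding all odd cycles, on the other hand, gives an \NP-complete problem~\cite{FS}.
It would be interesting to know which families of biconnected graphs of unbounded diameter are tractable.

\end{document}
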